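\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{times}

\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{The maximality of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine when the space of $n$ distinct unordered points on a real algebraic variety attains the Smith-Thom bound. For a connected quasi-projective variety of any positive dimension, singular or not, this happens exactly when the variety itself attains the bound, apart from one exception in dimension one. The case of nonsingular curves is due to Demory. We also show that maximality passes to configuration spaces for actions of elementary abelian $2$-groups.
\end{abstract}
\maketitle

For a locally compact space $U$, write $b_j(U)=\dim H^j_c(U;\Z_2)$ and $b(U)=\sum_j b_j(U)$. If $U$ is a manifold or a compact polyhedron, then $b(U)$ is the sum of its ordinary mod $2$ Betti numbers. Every real algebraic variety $X$ satisfies the Smith-Thom inequality
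$$b(X(\R))\leq b(X(\C)),$$
and $X$ is called \emph{maximal}, or an \emph{M-variety}, if the two sides agree. In the same way, an action of a finite $2$-group $G$ on $U$ is called maximal if $b(U^G)=b(U)$. We denote by $B_nU$ the space of subsets of $U$ with $n$ elements. If $X$ is quasi-projective, then $B_n(X(\C))$ is the set of complex points of a real variety $B_nX$, which is open in the symmetric product of $X$. The real points of $B_nX$ are the subsets preserved by complex conjugation.

Franz proved that the symmetric products of an M-variety are M-varieties [Fra]. Hilbert squares, on the other hand, often lose maximality; see Kharlamov and R\u{a}sdeaconu [Kha]. Neither fact decides the case of $B_nX$, since maximality does not pass to open subsets. Demory began the study of this question in [Dem] and settled it for nonsingular curves: $B_nX$ is maximal if and only if $X$ is maximal, or $X$ has genus zero and $n$ is even. Here we settle it in every dimension, with no condition on the singularities. The proof compares the Smith exact sequence with a product formula for the Betti numbers of configuration spaces, which for manifolds is due to B\"odigheimer, Cohen, and Taylor [BCT]. It gives an exact formula, (6) below, for the failure of maximality.

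We call a $G$-space \emph{tame} if it has the form $Y-A$, where $Y$ is a finite simplicial complex with a simplicial action of $G$ and $A$ is an invariant subcomplex.

\begin{theorem}
Let $n\geq 1$.
\begin{enumerate}
\item[(a)] Let $X$ be a quasi-projective real algebraic variety of positive dimension with $X(\C)$ connected. Then $B_nX$ is an M-variety if and only if either $X$ is an M-variety, or $n$ is even, $X(\R)$ is empty, and $X(\C)$ is homeomorphic to the $2$-sphere.
\item[(b)] If an action of $G=(\Z_2)^r$ on a tame $G$-space $U$ is maximal, then so is the induced action on $B_nU$.
\end{enumerate}
\end{theorem}

All coefficients will be in $\Z_2$. After two barycentric subdivisions, fixed sets are subcomplexes and quotients are simplicial complexes [Bre, Chapter III]. Thus the fixed set of a subgroup in a tame space, its complement, and their quotients are tame. The space $X(\C)$ with complex conjugation is tame. To see this, take a projective closure, triangulate its semialgebraic quotient by conjugation compatibly with the images of the boundary and of the real points, and lift the triangulation.

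We begin with a tame space $U$ with no group action. Put
$$C_U(t)=\sum_{n\geq 0} b(B_nU)\,t^n, \qquad E_j(t)=C_{\R^j}(t) \quad (j\geq 0),$$
where $B_0U$ is a point. We claim that
\begin{equation}
C_U(t)=\prod_{j\geq 0}E_j(t)^{b_j(U)}.
\end{equation}
For manifolds, see [BCT] and the approach through truncated symmetric products in [BCM]. We need singular spaces as well, so we give a proof by the method of Dold [Dol].

Choose a finite pointed simplicial set $Z$ such that $U=|Z|-\{*\}$. Let $D_nZ$ be obtained from $Z^n/S_n$ by collapsing all tuples with a repeated entry or an entry equal to $*$. Geometric realization commutes with finite limits and with colimits. Hence $B_nU=|D_nZ|-\{*\}$, and $b(B_nU)$ is the total dimension of the reduced homology of $D_nZ$. Let $V(Z)$ be the simplicial vector space $\Z_2[Z]/\Z_2[*]$, whose homotopy groups are the reduced homology groups of $Z$. The $k$-simplices of $D_nZ$ other than the base point are the subsets of $Z_k-\{*\}$ with $n$ elements. Since there are no signs in characteristic two, we have an isomorphism of simplicial vector spaces
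$$V(D_nZ)\cong \Lambda^nV(Z).$$
By the Dold-Kan correspondence, $V(Z)$ is homotopy equivalent as a simplicial vector space to $\bigoplus_j V(S^j)^{\oplus b_j(U)}$. A functor of vector spaces, applied degreewise, preserves simplicial homotopies [Dol]. So we may replace $V(Z)$ by this direct sum. Now use
$$\Lambda^n(V\oplus W)=\bigoplus_{k+l=n}\Lambda^kV\otimes\Lambda^lW$$
together with the Eilenberg-Zilber and K\"unneth theorems. This proves (1).

The series $E_j$ are known. We have $E_0=1+t$ and $E_1=1/(1-t)$. For $j\geq 2$, the sum $\bigoplus_n H_*(B_n\R^j)$ is a polynomial algebra with one generator in $H_*(B_{2^k}\R^j)$ for each sequence
$$1\leq i_1\leq \cdots\leq i_k\leq j-1, \qquad k\geq 0;$$
see [Coh] or [BCT]. By Poincar\'e duality, $E_j$ is the product of the factors $1/(1-t^{2^k})$ over these sequences. The sequences which do not contain $j-1$ contribute $E_{j-1}(t)$. The others are obtained by appending $j-1$ to an arbitrary sequence, and they contribute $E_j(t^2)$. Therefore
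\begin{equation}
E_j(t)=E_{j-1}(t)\,E_j(t^2).
\end{equation}
This identity also holds for $j=1$. We make it hold for $j=0$ by defining
$$E_{-1}(t)=\frac{1+t}{1+t^2}.$$
Note that all coefficients of $E_j$ are positive when $j\geq 1$.

Now let $\sigma$ be an involution of a tame space $U$. Let $F=U^\sigma$ and $Q=(U-F)/\sigma$. We abbreviate $b_j=b_j(U)$, $f_j=b_j(F)$, and $q_j=b_j(Q)$. An invariant finite subset of $U$ consists of some points of $F$ and some free orbits, and the number of each is locally constant. Thus
\begin{equation}
(B_nU)^\sigma=\coprod_{k+2l=n}B_kF\times B_lQ.
\end{equation}
Write $C^\sigma_U(t)=\sum_n b((B_nU)^\sigma)\,t^n$. From (1), (2), and (3) we obtain
\begin{equation}
C^\sigma_U(t)=C_F(t)\,C_Q(t^2)=\prod_{j\geq -1}E_j(t)^{f_j+q_j-q_{j+1}},
\end{equation}
where Betti numbers in negative degrees are zero.

The exponents in (4) are computed by the Smith exact sequence [Bre, Chapter III], which with compact supports reads
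$$\cdots\rightarrow H^j_c(Q)\rightarrow H^j_c(U)\rightarrow H^j_c(Q)\oplus H^j_c(F)\rightarrow H^{j+1}_c(Q)\rightarrow\cdots.$$
Let $a_j$ be the rank of $H^j_c(Q)\rightarrow H^j_c(U)$. Exactness gives $q_j+f_j=(b_j-a_j)+(q_{j+1}-a_{j+1})$, that is,
\begin{equation}
b_j=(f_j+q_j-q_{j+1})+a_j+a_{j+1} \qquad (j\geq -1).
\end{equation}
In particular $a_0=q_0$, and summing over $j$ gives $b(U)-b(F)=2\sum_j a_j$. So $\sigma$ is maximal if and only if every $a_j$ vanishes. Substituting (5) in (1) and comparing with (4), we arrive at
\begin{equation}
C_U(t)=C^\sigma_U(t)\prod_{j\geq 0}\bigl(E_j(t)E_{j-1}(t)\bigr)^{a_j}.
\end{equation}

To prove (a), take $U=X(\C)$ and let $\sigma$ be complex conjugation. Then $B_nX$ is maximal exactly when the coefficient of $t^n$ in $C_U-C^\sigma_U$ is zero. Put
$$P(t)=\prod_{j\geq 1}\bigl(E_j(t)E_{j-1}(t)\bigr)^{a_j}.$$
If $a_j=0$ for all $j\geq 1$, then $P=1$. Otherwise $P$ has constant term $1$ and all its coefficients are positive. The number $a_0=q_0$ counts the compact components of $Q$. The preimage of such a component is open and closed in the connected space $U$. Hence $a_0=1$ if $X(\C)$ is compact and $X(\R)$ is empty, and $a_0=0$ otherwise.

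Suppose first that $a_0=0$. By (6),
$$C_U-C^\sigma_U=C^\sigma_U\cdot(P-1).$$
If $X$ is maximal, then $P=1$ and every $B_nX$ is maximal. If $X$ is not maximal, then $P\neq 1$. The series $C^\sigma_U$ has nonnegative coefficients and constant term $1$, so the coefficient of $t^n$ on the right is positive for every $n\geq 1$.

Suppose next that $a_0=1$, so that $F$ is empty and $X$ is not maximal. Let $T(t)=\prod_{j\geq 1}E_j(t^2)^{q_j}$. Then $C^\sigma_U=(1+t^2)T$ by (1) and (4), and $C_U=(1+t)^2\,TP$ by (6). Hence
$$C_U-C^\sigma_U=T\cdot\bigl(2t+(1+t)^2(P-1)\bigr).$$
If $P\neq 1$, the coefficient of $t^n$ is again positive for every $n\geq 1$. The equality $P=1$ holds if and only if $b(U)=2$. Since $X$ is now projective, the powers of a hyperplane class in rational cohomology show that $b(U)\geq \dim X+1$. Thus $b(U)=2$ forces $X$ to be a curve with $b_1=0$ and $b_2=1$. Such a curve is irreducible over $\C$, its normalization has genus zero, and the normalization map is bijective. So $P=1$ if and only if $U$ is a $2$-sphere. In that case $q_2=1$, and $C_U-C^\sigma_U=2t\,T$ has positive coefficients in odd degrees and zero coefficients in even degrees. This proves (a).

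For example, let $X$ be a real K3 surface whose real part is the union of a sphere and a surface of genus ten. Then
$$(b_j)=(1,0,22,0,1), \qquad (f_j)=(2,20,2,0,0), \qquad (q_j)=(0,1,21,1,1).$$
Formula (1) gives $b(B_2X(\C))=324$, and (4) gives $b(B_2X(\R))=300+24$.

We prove (b) by induction on $r$, the case $r=0$ being trivial. Let $K=\langle\sigma\rangle$ be a subgroup of order two, put $G'=G/K$, and define $F$ and $Q$ as before. The Smith inequalities $b(U^G)\leq b(F)\leq b(U)$ are equalities. So the action of $K$ on $U$ is maximal, as are the actions of $G$ and $G'$ on $F$. We show that the action of $G'$ on $Q$ is maximal too. The argument is the depth argument of Atiyah and Bredon; compare [Bre2].

For a tame $G$-space $W=Y-A$, write $H_G(W)$ for the Borel cohomology of the pair $(Y,A)$. It is a finitely generated module over $R=H^*(BG)$, a polynomial ring in $r$ variables. By the localization theorem, $H_G(W)\rightarrow H_G(W^G)$ is an isomorphism over the field of fractions of $R$. Moreover, the action on $W$ is maximal if and only if $H_G(W)$ is a free $R$-module. See [All] for these facts. It follows that $H_G(U)\rightarrow H_G(F)$ is an injective map of free $R$-modules. Up to a shift of degree its cokernel is
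$$N=H_G(U-F)=H_{G'}(Q).$$
If $N\neq 0$, it has projective dimension at most one over $R$, and hence depth at least $r-1$. It is also finitely generated over the subring $R'=H^*(BG')$, so its depths over $R$ and $R'$ agree. As $R'$ is a polynomial ring in $r-1$ variables, $N$ is free over $R'$. Thus the action of $G'$ on $Q$ is maximal.

The decomposition (3) is $G'$-equivariant. Applying the induction hypothesis to $F$ and $Q$, and then (6) with all $a_j=0$, we get
\begin{align*}
b((B_nU)^G)&=\sum_{k+2l=n}b((B_kF)^{G'})\,b((B_lQ)^{G'})\\
&=\sum_{k+2l=n}b(B_kF)\,b(B_lQ)=b((B_nU)^\sigma)=b(B_nU).
\end{align*}
This proves (b).

Finally, the analogue of (b) with $\Z_p$ coefficients fails for every finite $p$-group $G$ which is not an elementary abelian $2$-group. Such a group has an irreducible real representation $V$ of dimension at least two. The action on $V$ is maximal, since $V^G$ is a point. The difference of the two points of an invariant pair would span an invariant line. Hence $(B_2V)^G$ is empty, and the action on $B_2V$ is not maximal.

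\end{document}
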